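\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\id}{\operatorname{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\gker}{\operatorname{gker}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\mto}{\multimap}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}
\title[The Conley index without acyclicity]{The Conley index for discrete multivalued dynamical systems without acyclicity: continuation and commutativity}
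\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Conley index of Batko and Mrozek to all upper semicontinuous maps with compact values. On a locally compact ANR the index of such a map $F$ embeds in the index of every continuous or acyclic map whose graph is close enough to the graph of $F$. If $F$ has acyclic values, the two indices are equal, even as shift equivalence classes. No homotopy between the maps is assumed, and for cubical maps closeness means half the grid size. We also prove the Wa\.zewski and additivity properties, and a commutativity property in which both factors are multivalued.
\end{abstract}
\maketitle

%-------------------------------------------------------------------
\section{Introduction}

Conley's index \cite{C78} was carried over from flows to maps by several authors (cf.\ \cite{M90,S95,FR00}), and to multivalued maps by Kaczynski and Mrozek \cite{KM95}. With sampled dynamics in mind, Batko and Mrozek \cite{BM16} rebuilt the multivalued theory on weak index pairs, so that an isolating neighborhood $N$ only has to satisfy $\Inv N\subset\Int N$. Batko \cite{B17} then proved the Wa\.zewski, additivity, homotopy and commutativity properties of this index, and later the Morse equation \cite{B22}.

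In applications one builds a multivalued map $F$ from data and wants to pass its index on to an unknown continuous map $f$ whose graph lies near that of $F$. The homotopy property \cite[Theorem 6.1]{B17} does so once an admissible homotopy from $F$ to $f$ is available. Batko, Mischaikow, Mrozek and Przybylski \cite{BMMP20} showed that closeness of the graphs suffices in two cases: for maps with convex values on a compact ANR in a normed space, and for cubical maps with contractible values.

All these results need $F$ to have acyclic values, or at least to be determined by a morphism. Data need not produce such a map, and enlarging the values may destroy isolation. A Conley theory without this restriction is the stated goal of \cite{PMW22} and \cite{FLPW25}, where shift equivalence of finite relations and of linear relations is studied as a first step. To the best of our knowledge, no index of isolated invariant sets has so far been obtained in this generality.

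We define such an index as the classical index of the shift on the space of forward trajectories. It agrees with the index of \cite{BM16} whenever the latter is defined (Theorem \ref{thm:agree}). Our main results are the following.
\begin{itemize}
\item[(1)] Let $F$ be \emph{any} upper semicontinuous map with compact values on a locally compact ANR. Its index embeds in the index of every map which is determined by a morphism and has its graph close enough to that of $F$ (Theorem \ref{thm:main}). For cubical maps the bound of half the grid size, obtained in \cite{BMMP20} for contractible values, works with no condition on the values (Theorem \ref{thm:cub}).
\item[(2)] If $F$ has acyclic values, the two indices coincide as shift equivalence classes (Theorem \ref{thm:stab}). Thus on ANRs the homotopy of \cite{B17} is not needed for such maps, and the convexity and contractibility of \cite{BMMP20} are not needed for the equality of indices.
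\item[(3)] Commutativity holds for $F=\Psi\Phi$ and $G=\Phi\Psi$ with both factors multivalued, under one set-theoretic condition (Theorem \ref{thm:com}). This contains \cite[Theorems 7.1 and 7.5]{B17}, where $\Phi$ is single valued and either $\Phi$ is injective or the invariant set is strongly isolated.
\end{itemize}
Dropping acyclicity has two costs. The embedding in (1) cannot be improved to an isomorphism, whichever extension of the classical index is used (Example \ref{ex:cyl}). Also, the index of a non-acyclic map may depend on the values of the map outside the isolating neighborhood (Example \ref{ex:nonlocal}).

The space of trajectories is a standard tool in the dynamics of closed relations (cf.\ \cite{A93}), and an index for piecewise continuous maps was defined through a continuous lift in \cite{WF11}. Our difficulty is that the cohomology of this space is usually not finitely generated, and records the many choices which a trajectory can make. The point of Section \ref{sec:nonac} is that the Leray functor removes this surplus as soon as $F$ can be approximated by continuous or acyclic maps.

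Section \ref{sec:prel} fixes notation. Section \ref{sec:def} defines the index, and Section \ref{sec:wa} treats the Wa\.zewski and additivity properties. The homotopy property is discussed in Section \ref{sec:hom} for acyclic maps and in Section \ref{sec:nonac} for arbitrary maps. Section \ref{sec:com} is devoted to commutativity.

%-------------------------------------------------------------------
\section{Preliminaries}\label{sec:prel}

All spaces, apart from one auxiliary normed space, are locally compact Hausdorff. ANRs are metrizable. A pair is written $P=(P_1,P_2)$, and inclusions, preimages and maps of pairs are understood componentwise.

\subsection{Cohomology}
We use Alexander--Spanier cohomology with coefficients in $R$, where $R$ is $\Z$ or a field. A nonempty compact space is \emph{acyclic} if it has the cohomology of a point. A continuous map is \emph{proper} if preimages of compact sets are compact. A \emph{Vietoris map} is a proper surjection with acyclic fibers.

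Let $E^+=E\cup\{\infty\}$ be the one-point compactification of $E$, and let $H_c^*(E)=H^*(E^+,\infty)$. A \emph{proper partial map} from $E$ to $E'$ is a proper map $D\to E'$ defined on an open set $D\subset E$. Sending the complement of $D$ to $\infty$ gives a continuous map $E^+\to E'^+$. Hence proper partial maps can be composed, and $H_c^*$ is a contravariant functor on them. We need three classical facts (cf.\ \cite[Chapter 6]{Sp66}).
\begin{itemize}
\item \emph{Excision.} $H^*(P)=H^*_c(P_1\setminus P_2)$ for a compact pair $P$.
\item \emph{Continuity.} $H^*$ takes inverse limits of compact pairs, in particular directed intersections, to direct limits.
\item \emph{The Vietoris--Begle theorem.} A Vietoris map $h:Z\to X$ induces an isomorphism $H_c^*(E)\to H_c^*(h^{-1}E)$ for each locally compact $E\subset X$.
\end{itemize}
In particular, compositions and pullbacks of Vietoris maps are Vietoris maps.

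Modules are graded and homomorphisms have degree zero. Endomorphisms $t$ of $V$ and $t'$ of $V'$ are \emph{shift equivalent} if there are $A:V\to V'$, $B:V'\to V$ and $n\ge0$ with $At=t'A$, $Bt'=tB$, $BA=t^n$ and $AB=t'^n$. For example, products $AB$ and $BA$ are shift equivalent, and $t$ is shift equivalent to its restriction to any submodule containing $\im t$. Put
\[
\gker t:=\bigcup_{n\ge 0}\ker t^n,\qquad \overline V:=V/\gker t,\qquad L(V,t):=\bigcap_{n\ge0}t^n\overline V,
\]
and write $[a]$ for the class of $a$ in $\overline V$. The map $t$ is injective on $\overline V$, hence bijective on $L(V,t)$. The module $L(V,t)$ with this automorphism is the \emph{Leray reduction} \cite{M90}. It is functorial, so shift equivalent endomorphisms have isomorphic reductions. An \emph{embedding} is an injective homomorphism which commutes with the automorphisms.

\subsection{Multivalued maps}
The graph of $F:X\mto Y$ is denoted by $\gr F$, and $F^{-1}(B):=\{x\mid F(x)\cap B\ne\emptyset\}$. We abbreviate upper semicontinuous to \emph{usc}.

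\begin{df}
A \emph{span} from $X$ to $Y$ is a diagram of continuous maps
\[
X\xleftarrow{\ p\ }\Gamma\xrightarrow{\ q\ }Y
\]
with $p$ proper. It is a \emph{Vietoris span} if $p$ is a Vietoris map.
\end{df}

We think of $\gamma\in\Gamma$ as an edge from $p\gamma$ to $q\gamma$. A span determines the usc map $F(x)=q(p^{-1}(x))$ with compact values, and we denote the span by $F$ as well. Conversely, a usc map with compact values is always regarded as the span with $\Gamma=\gr F$, unless another span is specified. This is a Vietoris span exactly when the values are acyclic. The \emph{maps determined by a given morphism} in \cite{BM16,B17} are the maps given by Vietoris spans (cf.\ \cite{G06}). Spans are composed by the fiber product: an edge of $\Psi\Phi$ is an edge of $\Phi$ followed by an edge of $\Psi$.

Let $F:X\mto X$ have a closed graph. A \emph{solution} is a sequence with $x_{i+1}\in F(x_i)$. The set $\Inv(N,F)$, or $\Inv N$, consists of the points which lie on solutions $\Z\to N$. A compact set $S$ is \emph{invariant} if $\Inv S=S$. A compact set $N$ with $S=\Inv N\subset\Int N$ is an \emph{isolating neighborhood} of the \emph{isolated invariant set} $S$.

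\begin{df}[cf.\ \cite{BM16}]
A pair of compact sets $P_2\subset P_1\subset N$ is a \emph{weak index pair} in $N$ if
\begin{itemize}
\item[(a)] $F(P_i)\cap N\subset P_i$ for $i=1,2$,
\item[(b)] $\Inv N\subset\Int(P_1\setminus P_2)$,
\item[(c)] $P_1\setminus P_2\subset\Int N$.
\end{itemize}
\end{df}

The definition in \cite{BM16} also asks that $P_1\cap\cl(F(P_1)\setminus P_1)\subset P_2$. This follows from (a) and (c), because $F(P_1)\setminus P_1$ misses $N$. Note that if $G$ has a closed graph and $G(x)\subset F(x)$ for $x\in N$, then $N$ is an isolating neighborhood and $P$ is a weak index pair for $G$ too.

The next lemma is essentially known (cf.\ \cite[Theorem 4.12]{BM16} and \cite[Section 3]{BMMP20}). We prove it in the generality that we need.

\begin{lm}\label{lm:basic}
Let $N$ be an isolating neighborhood for a map $F$ with a closed graph.
\begin{itemize}
\item[(i)] There is a weak index pair in $N$.
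\item[(ii)] Suppose $\gr F$ is the intersection of a downward directed family of closed graphs $\gr F_\alpha$, and $U\supset\Inv(N,F)$ is open. Then $\Inv(N,F_\alpha)\subset U$ for some $\alpha$.
\item[(iii)] Suppose $F$ is a span, $P$ is a weak index pair in $N$, and $E=P_1\setminus P_2$. Then the restriction $q_E$ of $q$ to $p^{-1}E\cap q^{-1}E$ is a proper partial map from $p^{-1}E$ to $E$.
\end{itemize}
\end{lm}
\begin{proof}
(i) Let $F_N$ have the graph $\gr F\cap(N\times N)$, and put
\[
N^+:=\bigcap_{n\ge0}F_N^{-n}(N),\qquad N^-:=\bigcap_{n\ge0}F_N^{n}(N).
\]
By compactness $N^+\cap N^-=\Inv N$. Hence the compact set $B:=N^+\cap\bd N$ misses $N^-$, and so $F_N^{-n}(B)=\emptyset$ for large $n$. Thus $B':=\bigcup_{n\ge0}F_N^{-n}(B)$ is compact. It misses $N^-$, since $F_N(N^-)\subset N^-$.

Choose a compact neighborhood $A$ of $N^-$ in $N$ which misses $B'$, and put $P_1:=\bigcup_{n\ge0}F_N^n(A)$. This set misses $B$. It is compact, because $F_N^n(N)\subset A$ for large $n$. Now $P_1\cap\bd N$ misses $N^+$. The argument used for $B'$, with time reversed, shows that $P_2:=\bigcup_{n\ge0}F_N^n(P_1\cap\bd N)$ is compact and misses $N^+$. Conditions (a)--(c) follow.

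(ii) The sets of solutions $\Z\to N$ of $F_\alpha$ with $x_0\notin U$ are compact in $N^{\Z}$. They form a directed family with empty intersection, so one of them is empty.

(iii) By (a) and (c), the domain of $q_E$ equals $p^{-1}E\cap q^{-1}(\Int N\setminus P_2)$, which is open in $p^{-1}E$. If $K\subset E$ is compact, then by (a) the set $q_E^{-1}K$ equals $p^{-1}P_1\cap q^{-1}K$, which is compact.
\end{proof}

In the situation of (iii) put $T_i(P):=P_i\cup(X\setminus\Int N)$. Then $q$ maps $p^{-1}P$ into $T(P)$. Let $c:T(P)\to(E^+,\infty)$ collapse $T_2(P)$ to $\infty$. The homomorphism $c^*$ is the inverse of the excision isomorphism $H^*(T(P))\to H^*(P)$. Therefore, for a Vietoris span, the \emph{index map} $I_F:H^*(P)\to H^*(P)$ of \cite{BM16} is characterized by
\begin{equation}\label{eq:I}
p^*I_F=q^*c^*=q_E^*.
\end{equation}
The Conley index of \cite{BM16,B17} is $L(H^*(P),I_F)$.

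%-------------------------------------------------------------------
\section{Definition of the index}\label{sec:def}

We begin with a continuous map $f:Z\to Z$ and an isolated invariant set $K$. An \emph{index neighborhood} of $K$ is a locally compact neighborhood $E$ of $K$ such that $\cl E$ is an isolating neighborhood of $K$ and the restriction $f_E:E\cap f^{-1}E\to E$ is a proper partial map from $E$ to $E$. This notion is due to Morita \cite{Mo21}. By Lemma \ref{lm:basic}, every isolating neighborhood contains one, namely $P_1\setminus P_2$.

The following proposition is known (cf.\ \cite{S95,FR00,Mo21}). We recall the proof, which goes back to Salamon \cite{Sa85}.

\begin{prop}\label{prop:indep}
The shift equivalence class of $(H_c^*(E),f_E^*)$ does not depend on the index neighborhood $E$ of $K$.
\end{prop}
\begin{proof}
Write $z_i=f^i(z)$, and let $E_{[m]}:=\{z\mid z_0,\dots,z_m\in E\}$ be the domain of $f_E^m$. Let $E'$ be another index neighborhood. The compact sets $\{z_n\mid z_0,\dots,z_{2n}\in\cl E\}$ decrease to $K$, and the same holds for $E'$. So we can fix $n$ with $f^n(E_{[2n]})\subset E'$ and $f^n(E'_{[2n]})\subset E$.

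Let $h$ be the restriction of $f^{3n}$ to $E_{[2n]}\cap f^{-n}(E'_{[2n]})$, which is open in $E$. If $A\subset E'$ is compact, then so are $A':=(f_{E'}^{2n})^{-1}(A)$ and $f^n(A')\subset E$. Hence
\[
h^{-1}(A)=(f_E^{2n})^{-1}(f^n(A'))\cap f^{-n}(A')
\]
is compact, and $h$ is a proper partial map from $E$ to $E'$. Define $h'$ symmetrically.

By the choice of $n$, both $hf_E$ and $f_{E'}h$ are defined exactly when $z_0,\dots,z_{2n+1}\in E$ and $z_n,\dots,z_{3n+1}\in E'$. So they are equal. The map $h'h$ is defined exactly when
\[
z_0,\dots,z_{2n}\in E,\qquad z_n,\dots,z_{5n}\in E',\qquad z_{4n},\dots,z_{6n}\in E,
\]
that is, on $E_{[6n]}$. So $h'h=f_E^{6n}$. The other two identities follow by symmetry.
\end{proof}

We denote this class by $\Con(K,f)$. Now let $F=(p,q)$ be a span from $X$ to $X$. Its \emph{space of trajectories} is
\[
\Sigma_F:=\{(\gamma_0,\gamma_1,\dots)\mid \gamma_i\in\Gamma,\ q\gamma_i=p\gamma_{i+1}\},
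\]
with the product topology. Write $x_i=p\gamma_i$. Let $\pi=\pi_F:\Sigma_F\to X$ be the map $\gamma\mapsto x_0$, and let $\sigma:\Sigma_F\to\Sigma_F$ delete $\gamma_0$. For compact $A\subset X$, the set $\pi^{-1}A$ is closed in the compact space $\prod_i p^{-1}(F^i(A))$. Hence $\pi$ is proper and $\Sigma_F$ is locally compact. Let $\Sigma_F(A)$ consist of the trajectories with all $x_i\in A$.

\begin{lm}\label{lm:lift}
A compact invariant set $S$ is isolated for $F$ if and only if $\Sigma_F(S)$ is an isolated invariant set for $\sigma$. If $P$ is a weak index pair in an isolating neighborhood $N$ of $S$, then $\pi^{-1}P$ is a weak index pair in the isolating neighborhood $\pi^{-1}N$ of $\Sigma_F(S)$.
\end{lm}
\begin{proof}
A full orbit of $\sigma$ in $\pi^{-1}N$ is the same as a two-sided sequence of consecutive edges with all endpoints in $N$. Hence, for every compact $N$,
\[
\Inv(\pi^{-1}N,\sigma)=\Sigma_F(\Inv N),\qquad \pi(\Sigma_F(\Inv N))=\Inv N.
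\]
Together with the continuity of $\pi$, this gives the second assertion and one implication in the first.

Conversely, suppose $\Sigma_F(S)$ is isolated. As $N$ runs over the compact neighborhoods of $S$, the compact sets $\Sigma_F(N)$ decrease to $\Sigma_F(S)$. So one of them lies in an isolating neighborhood of $\Sigma_F(S)$. For this $N$ the invariant set $\Sigma_F(\Inv N)$ lies in $\Sigma_F(S)$, whence $\Inv N=S$.
\end{proof}

\begin{df}
For an isolated invariant set $S$ of a span $F$ we put
\[
\Con(S,F):=\Con(\Sigma_F(S),\sigma).
\]
The Leray reduction of this class is the \emph{Conley index} $C(S,F)$.
\end{df}

Thus, for any weak index pair $P$ and $E=P_1\setminus P_2$, the class $\Con(S,F)$ is represented by
\[
H_F:=H^*(\pi^{-1}P)=H_c^*(\pi^{-1}E),\qquad t:=\sigma_{\pi^{-1}E}^*.
\]
For an isolating neighborhood $N$ we write $\Con(N,F)$ and $C(N,F)$ for the indices of $\Inv(N,F)$.

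Let $\Gamma_k$ be the space of paths of $k$ consecutive edges, with $\Gamma_0=X$. Let $w_k:\Sigma_F\to\Gamma_k$ keep the first $k$ edges, so that $w_0=\pi$ and $\Sigma_F=\varprojlim\Gamma_k$. Since $\pi=pw_1$ and $\pi\circ\sigma_{\pi^{-1}E}=q_E\circ w_1$, we have
\begin{equation}\label{eq:onestep}
q_E^*a=p^*b\quad\Longrightarrow\quad t\pi^*a=\pi^*b\qquad\text{for }a,b\in H^*(P).
\end{equation}

\begin{thm}\label{thm:agree}
If $F$ is a Vietoris span, then $\pi$ is a Vietoris map and $\pi^*:(H^*(P),I_F)\to(H_F,t)$ is an isomorphism. In particular, $C(S,F)$ is the index of \cite{BM16}.
\end{thm}
\begin{proof}
Each map $\Gamma_{k+1}\to\Gamma_k$ is a pullback of $p$, so each $\Gamma_k\to X$ is a Vietoris map. The fibers of $\pi$ are therefore inverse limits of acyclic compact spaces, and they are acyclic by continuity (compare \cite{CR12}). Hence $\pi^*$ is bijective. By \eqref{eq:I} and \eqref{eq:onestep}, $t\pi^*=\pi^*I_F$.
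\end{proof}

Let $F$ be a usc map with compact values. We call a Vietoris span $G=(p',q')$ a \emph{selector} of $F$ if $\gr G\subset\gr F$. Then $(p',q')$ sends edges of $G$ to edges of $F$. This gives a proper map $j:\Sigma_G\to\Sigma_F$ which commutes with $\pi$ and $\sigma$. A weak index pair $P$ for $F$ is one for $G$, and we obtain
\begin{equation}\label{eq:rho}
\rho:=(\pi_G^*)^{-1}j^*:H_F\to H^*(P),\qquad \rho t=I_G\rho,\qquad \rho\pi_F^*=\id .
\end{equation}
If $F$ has acyclic values, it follows that $I_G=I_F$.

%-------------------------------------------------------------------
\section{Wa\.zewski and additivity properties}\label{sec:wa}

In this section $F$ is an arbitrary span from $X$ to $X$. The two theorems below extend \cite[Theorems 5.1 and 5.3]{B17}. For repeller--attractor pairs of maps determined by a morphism see also \cite{B22}.

\begin{thm}[Wa\.zewski property]
If $C(S,F)\ne0$, then $S\ne\emptyset$.
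\end{thm}
\begin{proof}
If $S=\emptyset$, then the empty set is an index neighborhood of $\Sigma_F(S)$.
\end{proof}

\begin{thm}[Additivity property]
Let an isolated invariant set $S$ be the disjoint union of compact invariant sets $S_1$ and $S_2$ with $F(S_2)\cap S_1=\emptyset$. Then $S_1$ and $S_2$ are isolated, and there is an exact sequence
\[
0\to(H_1,t_1)\to(H,t)\to(H_2,t_2)\to0
\]
whose terms represent $\Con(S_1,F)$, $\Con(S,F)$ and $\Con(S_2,F)$. If also $F(S_1)\cap S_2=\emptyset$, the sequence can be chosen to split, and $C(S,F)=C(S_1,F)\times C(S_2,F)$.
\end{thm}
\begin{proof}
By upper semicontinuity, $S$ has an isolating neighborhood $N$ which is a disjoint union of compact neighborhoods $N_i$ of $S_i$ with $F(N_2)\cap N_1=\emptyset$. Then $\Inv N_i=S_i$. If $P$ is a weak index pair in $N$, then $P\cap N_i$ is one in $N_i$.

We have $H_F=H_1\oplus H_2$, where $H_i:=H^*(\pi^{-1}(P\cap N_i))$. The block of $t$ from $H_k$ to $H_i$ is induced by the part of $\sigma$ which leads from $\pi^{-1}N_i$ to $\pi^{-1}N_k$. So the diagonal blocks represent $\Con(S_i,F)$, and the block from $H_1$ to $H_2$ is zero. Under the additional assumption we may also require $F(N_1)\cap N_2=\emptyset$, and then $t$ is diagonal.
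\end{proof}

%-------------------------------------------------------------------
\section{Homotopy property for acyclic maps}\label{sec:hom}

In this section and the next, $X$ is a metric space and $X\times X$ has the maximum metric. Put
\[
F_\varepsilon(x):=\{y\in X\mid\dist((x,y),\gr F)\le\varepsilon\}.
\]
A span $G$ is \emph{$\varepsilon$-close to $F$ over $N$} if $G(x)\subset F_\varepsilon(x)$ for all $x\in N$.

\begin{thm}[Stability]\label{thm:stab}
Let $X$ be a locally compact ANR, let $F:X\mto X$ be usc with compact acyclic values, and let $N$ be an isolating neighborhood for $F$. There is an $\varepsilon>0$ with the following property. If a Vietoris span $G$ is $\varepsilon$-close to $F$ over $N$, then $N$ is an isolating neighborhood for $G$ and
\[
\Con(N,G)=\Con(N,F).
\]
\end{thm}

We prove the theorem after two lemmas. The first one is classical.

\begin{lm}\label{lm:fg}
If $P$ and $Q$ are compact pairs in an ANR $X$ and $P\subset\Int Q$, then the image of $H^*(Q)\to H^*(P)$ is finitely generated.
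\end{lm}
\begin{proof}
Embed $X$ as a closed subset of a normed space, and let $r$ retract an open neighborhood onto $X$. Choose $\eta>0$ such that the $\eta$-neighborhood of $P_i$ lies in $r^{-1}(Q_i)$ for $i=1,2$. Cover $P_1$ by finitely many open balls of radius $\eta$. Let $K_i$ be the simplicial complex formed by the sets of these balls which have a common point in $P_i$.

A partition of unity gives a map $\kappa:P\to K$. Let $\ell$ be the map on $K_1$ which is affine on simplices and sends each vertex to the center of its ball. By convexity, $\ell(K_i)$ lies in the $\eta$-neighborhood of $P_i$, and $\|\ell\kappa(x)-x\|<\eta$. Applying $r$ to the linear homotopy, we see that the inclusion $P\to Q$ is homotopic to $r\ell\kappa$. So it factors in cohomology through the finitely generated module $H^*(K)$.
\end{proof}

The module $H^*(P)$ of a weak index pair need not be finitely generated. The second lemma provides one finitely generated submodule which carries the index maps of all perturbations.

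\begin{lm}\label{lm:uniform}
Let $X$ be a locally compact ANR and let $N$ be an isolating neighborhood for a span $F$. There are $\delta>0$, a compact set $N_0\subset N$, a compact pair $P$ and a finitely generated submodule $M\subset H^*(P)$ such that, for every span $G$ which is $\delta$-close to $F$ over $N$:
\begin{itemize}
\item[(i)] $\Inv(N,G)\subset\Int N_0$, and $P$ is a weak index pair in $N_0$ both for $G$ and for $F_{2\delta}$;
\item[(ii)] if $G$ is a Vietoris span, then $\im I_G\subset M$.
\end{itemize}
\end{lm}
\begin{proof}
Take a compact neighborhood $N_0\subset\Int N$ of $\Inv(N,F)$. By Lemma \ref{lm:basic} there are $\delta>0$ with $\Inv(N,F_{2\delta})\subset\Int N_0$ and a weak index pair $P$ for $F_{2\delta}$ in $N_0$. This gives (i).

Let $Q_i:=\{x\in N\mid\dist(x,P_i)\le\delta\}$, which is empty if $P_i$ is. Let $M$ be the image of $H^*(Q)\to H^*(P)$. It is finitely generated by Lemma \ref{lm:fg}. By the triangle inequality,
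\[
G(Q_i)\subset F_{2\delta}(P_i)\subset T_i(P),
\]
where $T(P)$ is formed with $N_0$. So if $G=(p',q')$ is a Vietoris span, the formula $(p'^*)^{-1}q'^*c^*$ defines a homomorphism $H^*(P)\to H^*(Q)$. By \eqref{eq:I}, its composition with the restriction to $P$ is $I_G$. This gives (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:stab}]
Take $\delta$, $N_0$, $P$ and $M$ from Lemma \ref{lm:uniform}. For $0<\varepsilon\le\delta$ put
\[
Z^\varepsilon_i:=\gr F_\varepsilon\cap(P_i\times X),\qquad i=1,2.
\]
These sets are compact for small $\varepsilon$, because $X$ is locally compact and $F$ maps a compact neighborhood of $N$ to a compact set. As $\varepsilon\to0$, the pairs $Z^\varepsilon$ decrease to $p^{-1}P$. The two projections are maps of pairs $p_\varepsilon:Z^\varepsilon\to P$ and $q_\varepsilon:Z^\varepsilon\to T(P)$.

For $a\in M$, the class $q_\varepsilon^*c^*a-p_\varepsilon^*I_Fa$ restricts to zero on $p^{-1}P$, by \eqref{eq:I}. By continuity it is zero for small $\varepsilon$. As $M$ is finitely generated, we can fix one $\varepsilon$ such that
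\[
q_\varepsilon^*c^*a=p_\varepsilon^*I_Fa\qquad\text{for all }a\in M.
\]
Let $G=(p',q')$ be a Vietoris span which is $\varepsilon$-close to $F$ over $N$. Pulling the last identity back along $(p',q'):p'^{-1}P\to Z^\varepsilon$ gives $q'^*c^*a=p'^*I_Fa$. Hence $I_G=I_F$ on $M$. Both maps have their image in $M$, so both are shift equivalent to this common restriction. Lemma \ref{lm:uniform}(i) and Theorem \ref{thm:agree} finish the proof.
\end{proof}

The assumption on $X$ cannot be omitted.

\begin{ex}
Let $N=X=\{0\}\cup\{1/n\mid n\ge1\}$ and $F(x)=\{0\}$. Put $g_m(x)=x$ for $x\le1/m$ and $g_m(x)=0$ otherwise. The continuous maps $g_m$ converge uniformly to $F$. In degree zero $C(N,F)$ has rank one. But $C(N,g_m)$ is the module of locally constant functions on $X\cap[0,1/m]$, which has infinite rank.
\end{ex}

The same method applies to parameterized families. When $\Lambda$ is a compact interval, the next theorem yields \cite[Theorem 6.1]{B17} after the Leray reduction.

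\begin{thm}[Homotopy property]\label{thm:hom}
Let $\Lambda$ be a connected locally compact Hausdorff space, and let $F$ be a Vietoris span from $\Lambda\times X$ to $X$. Suppose that $N$ is an isolating neighborhood for each restriction $F(\lambda,\cdot)$. If $\Lambda$ is locally connected or $X$ is an ANR, then $\Con(N,F(\lambda,\cdot))$ does not depend on $\lambda$.
\end{thm}
\begin{proof}
It suffices to show that the class is constant near a given $\mu\in\Lambda$. As $\Delta$ runs over the compact neighborhoods of $\mu$, the graphs of the usc maps $x\mapsto F(\Delta\times\{x\})$ decrease to $\gr F(\mu,\cdot)$. By Lemma \ref{lm:basic}, for small $\Delta$ there is a weak index pair $P$ common to all $\lambda\in\Delta$. If $\Lambda$ is locally connected, we take $\Delta$ connected. If $X$ is an ANR, we take $\delta$, $P$ and $M$ from Lemma \ref{lm:uniform} for $F(\mu,\cdot)$, and $\Delta$ so small that each $F(\lambda,\cdot)$, $\lambda\in\Delta$, is $\delta$-close to $F(\mu,\cdot)$ over $N$.

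The span $F$ induces $J:=(p^*)^{-1}q^*c^*:H^*(P)\to H^*(\Delta\times P)$. The index map at $\lambda$ is $I_\lambda=i_\lambda^*J$, where $i_\lambda(x)=(\lambda,x)$. Let $a\in H^*(P)$ and $\nu\in\Delta$. The difference between $Ja$ and the pullback of $I_\nu a$ to $\Delta\times P$ vanishes on $\{\nu\}\times P$. By continuity it vanishes on $\Delta'\times P$ for a neighborhood $\Delta'$ of $\nu$ in $\Delta$. So $\lambda\mapsto I_\lambda a$ is locally constant.

If $\Delta$ is connected, it follows that $I_\lambda$ is constant. If $X$ is an ANR, it follows that $I_\lambda|_M$ is constant near $\mu$, and $I_\lambda$ is shift equivalent to $I_\lambda|_M$.
\end{proof}

%-------------------------------------------------------------------
\section{Homotopy property without acyclicity}\label{sec:nonac}

We come to the principal result of the paper.

\begin{thm}[Persistence]\label{thm:main}
Let $X$ be a locally compact ANR, let $F:X\mto X$ be usc with compact values, and let $N$ be an isolating neighborhood for $F$. There is an open neighborhood $U$ of $\gr F$ in $X\times X$ with the following property. If $G$ is a Vietoris span with $\gr G\subset U$, then $N$ is an isolating neighborhood for $G$ and there is an embedding
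\[
C(N,F)\hookrightarrow C(N,G).
\]
\end{thm}

In particular $G$ may be any continuous map with its graph in $U$. The existence of such a map is not asserted. In sampled dynamics it is the hypothesis that the data come from a continuous system.

The proof first treats selectors. There we use operators $e_k$ on $H_F$ which behave like conditional expectations given the first $k$ edges of a trajectory. We then show that $C(N,F)$ is finitely generated, which lets us pass from $F$ to a thickening of $F$.

In the next two lemmas $F$ is usc with compact values, $P$ is a weak index pair for $F$, $G$ is a selector of $F$, and $\rho$ is given by \eqref{eq:rho}. We say that $a\in H_F$ \emph{has length at most $l$} if it lies in the image of $w_l^*$. Here and below, all path spaces are restricted to $x_0\in E=P_1\setminus P_2$ when $H_c^*$ is applied. By continuity, every $a\in H_F$ has finite length.

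\begin{lm}\label{lm:key}
Let $a,b\in H_F$, let $a$ have length at most $l$, and suppose that $t^sa=t^{s+k+m}b$, where $s,m\ge0$ and $k\ge l$. Then
\[
t^{s+i}a=t^{s+k}\,\pi^*I_G^{\,m+i}\rho\, b\qquad\text{for }0\le i\le k-l.
\]
\end{lm}
\begin{proof}
Let $\Sigma^n:=\Gamma_n\times_X\Sigma_G$ be the space of paths of $n$ edges of $F$ followed by a trajectory of $G$. We have a proper map $j_n:\Sigma^n\to\Sigma_F$, with $j_0=j$. The map $v_n:=w_nj_n:\Sigma^n\to\Gamma_n$ is a pullback of $\pi_G$, hence a Vietoris map. Define
\[
e_n:=w_n^*(v_n^*)^{-1}j_n^*:H_F\to H_F.
\]
Then $e_0=\pi^*\rho$. Since $j_n^*w_n^*=v_n^*$, the map $e_n$ fixes every class of length at most $n$.

Deleting the first edge defines, on the set where $x_0,x_1\in E$, partial maps $\sigma':\Sigma^{n+1}\to\Sigma^n$ and $\sigma'':\Gamma_{n+1}\to\Gamma_n$. They are pullbacks of $q_E$, hence proper partial maps. Deletion commutes with the maps $j_n$, $v_n$ and $w_n$, so
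\[
j_{n+1}^*t=\sigma'^*j_n^*,\qquad \sigma'^*v_n^*=v_{n+1}^*\sigma''^*,\qquad w_{n+1}^*\sigma''^*=t\,w_n^*.
\]
The third identity shows that $t$ raises the length by at most one. Together the three identities give $e_{n+1}t=te_n$, and hence $e_nt^n=t^n\pi^*\rho$.

The class $t^{s+i}a$ has length at most $l+s+i\le s+k$. Therefore
\[
t^{s+i}a=e_{s+k}\,t^{s+i}a=e_{s+k}\,t^{s+k}\,t^{m+i}b=t^{s+k}\pi^*\rho\,t^{m+i}b.
\]
It remains to use $\rho t=I_G\rho$.
\end{proof}

\begin{lm}\label{lm:sel}
If $\im I_G$ is finitely generated, then $\rho$ induces an embedding $L(H_F,t)\to L(H^*(P),I_G)$.
\end{lm}
\begin{proof}
The kernels of the powers of $I_G$ stabilize on the Noetherian module $\im I_G$. Hence $\gker I_G=\ker I_G^m$ for some $m$.

Let $[a]\in L(H_F,t)$ and $\rho a\in\gker I_G$. Let $a$ have length at most $l$. By the definition of $L$ there are $b$ and $s$ with $t^sa=t^{s+l+m}b$. Applying $\rho$, we get $\rho b\in\gker I_G$, so $I_G^m\rho b=0$. Lemma \ref{lm:key} with $k=l$ and $i=0$ gives $t^sa=0$. Thus $[a]=0$.
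\end{proof}

Next we define the thickenings. Take a locally finite family of compact sets $A_\alpha$ whose interiors cover $X$, and compact neighborhoods $B_\alpha$ of $F(A_\alpha)$. Define $F^{(n)}$ by
\[
\gr F^{(n)}:=\gr F_{1/n}\cap\bigcup_\alpha(A_\alpha\times B_\alpha).
\]
These sets are closed neighborhoods of $\gr F$, and they decrease to $\gr F$. Their first projections are proper, so each $F^{(n)}$ is usc with compact values. For a compact pair $P$, the compact pairs $\pi_{F^{(n)}}^{-1}P$ decrease to $\pi_F^{-1}P$. Hence
\begin{equation}\label{eq:colim}
H^*(\pi_F^{-1}P)=\varinjlim_n H^*(\pi_{F^{(n)}}^{-1}P),
\end{equation}
and the same holds for the spaces of paths of a fixed finite length.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Take $\delta$, $N_0$, $P$ and $M$ from Lemma \ref{lm:uniform}, and consider only $n\ge1/\delta$. The lemma then applies to $F^{(n)}$ and to all its selectors. By \eqref{eq:colim}, $H_F=\varinjlim H_{F^{(n)}}$ as $R[t]$-modules. We will take $U=\Int\gr F^{(n)}$ for a suitable $n$. If some $F^{(n)}$ has no selector, there is nothing to prove. So assume that each of them has one, and put $C:=L(H_F,t)$.

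\emph{Step 1: $C$ is finitely generated over $R$.}
Suppose that $M$ is generated by $d$ elements. Let $[a]\in C$, let $a$ have length at most $l$, and put $k:=l+d$. There are $b$ and $s$ with $t^sa=t^{s+k+1}b$. For large $n$, the classes $a$ and $b$ lift to $H_{F^{(n)}}$ so that this equation still holds and the lift of $a$ has length at most $l$.

Choose a selector $G$ of $F^{(n)}$. We apply Lemma \ref{lm:key} to $F^{(n)}$ with $m=1$, and restrict the result to $H_F$. Since $\im I_G\subset M$, we obtain a $z\in M$ such that
\begin{equation}\label{eq:integral}
t^i[a]=t^k[\pi^*I_G^{\,i}z]\quad\text{in }\overline{H_F},\qquad 0\le i\le d.
\end{equation}
By the Cayley--Hamilton theorem, $I_G|_M$ is annihilated by a monic polynomial $\chi$ of degree $d$. By \eqref{eq:integral}, $\chi(t)[a]=0$. Hence the $R[t]$-submodule generated by any one element of $C$ is finitely generated over $R$.

Moreover, $t$ is injective on $\overline{H_F}$ and bijective on $C$. So \eqref{eq:integral} with $i=0$ shows that $[\pi^*z]\in C$. Thus $C$ is generated over $R[t]$ by $C\cap[\pi^*M]$. This intersection is finitely generated over $R$, because $M$ is and $R$ is Noetherian. Together with the preceding paragraph, this proves Step 1.

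\emph{Step 2: $C$ embeds in $C(N,F^{(n)})$ for some $n$.}
By Step 1, $C$ is a finitely presented module over the Noetherian ring $R[t]$. Forming $\gker t$ commutes with direct limits, so $\overline{H_F}=\varinjlim\overline{H_{F^{(n)}}}$. Lift finitely many homogeneous generators of $C$, and increase $n$ until their finitely many relations hold. This lifts the inclusion $C\subset\overline{H_F}$ to an $R[t]$-homomorphism
\[
\theta:C\to\overline{H_{F^{(n)}}}.
\]
It is injective, because it lifts an inclusion. For every $i$ we have $\theta(C)=\theta(t^iC)\subset t^i\,\overline{H_{F^{(n)}}}$. So $\theta$ takes its values in $C(N,F^{(n)})$.

\emph{Step 3.} Fix this $n$ and let $U:=\Int\gr F^{(n)}$. A Vietoris span $G$ with $\gr G\subset U$ is a selector of $F^{(n)}$. By Lemma \ref{lm:uniform}, $N$ is an isolating neighborhood for $G$ and $\im I_G\subset M$. By Lemma \ref{lm:sel}, $C(N,F^{(n)})$ embeds in $C(N,G)$. We compose this embedding with $\theta$.
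\end{proof}

For cubical maps the neighborhood $U$ is explicit. An \emph{elementary cube} in $\R^d$ is a product of intervals of the form $[n,n]$ or $[n,n+1]$ with $n\in\Z$. A \emph{cubical set} is a finite union of elementary cubes. We use the maximum norm. The graph of a usc cubical map in the sense of \cite{BMMP20} is a cubical set.

\begin{thm}\label{thm:cub}
Let $X\subset\R^d$ be a cubical set, let $F:X\mto X$ have a cubical graph, and let $N$ be a cubical isolating neighborhood for $F$. Let $G$ be a Vietoris span on $X$ whose graph lies in the open $\frac12$-neighborhood of $\gr F$. Then $N$ is an isolating neighborhood for $G$, and $C(N,F)$ embeds in $C(N,G)$. If $F$ has acyclic values, then $\Con(N,F)=\Con(N,G)$.
\end{thm}
\begin{proof}
By compactness $\gr G\subset\gr F_\varepsilon$ for some $0<\varepsilon<\frac12$. Consider the continuous function $\R\to\R$ which equals $n$ on $[n-\varepsilon,n+\varepsilon]$ for $n\in\Z$ and is affine in between. Applied to each coordinate, it maps every elementary cube, and also its closed $\varepsilon$-neighborhood, onto that cube. In particular it defines a surjection $r:X\to X$.

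The fibers of $r$ are star-shaped. Indeed, given $x\in X$, let $\tilde x_i:=x_i$ if $x_i\in\Z$, and let $\tilde x_i$ be the only preimage of $x_i$ otherwise. If $r(y)=x$ and $y$ lies in an elementary cube $Q\subset X$, then $\tilde x\in Q$. So the segment from $y$ to $\tilde x$ lies in $r^{-1}(x)$.

Consider the usc map $F'(x):=r^{-1}(F(r(x)))$. Since $\gr F$ is cubical, $\gr F_\varepsilon\subset\gr F'$, so $G$ is a selector of $F'$. A sequence is a solution of $F'$ exactly when its image under $r$ is a solution of $F$. Hence $r$ induces a surjection $\hat r:\Sigma_{F'}\to\Sigma_F$ which commutes with the shifts. Its fibers are products of fibers of $r$, so they are contractible and $\hat r$ is a Vietoris map.

Let $S:=\Inv(N,F)$ and let $P$ be a weak index pair in $N$. Then $r^{-1}P$ is a weak index pair for $F'$ in the isolating neighborhood $r^{-1}N$ of $r^{-1}S$. The isomorphism $\hat r^*$ gives $\Con(S,F)=\Con(r^{-1}S,F')$.

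Both $N$ and $\cl(X\setminus N)$ are cubical, so $r(N)\subset N$ and $r^{-1}(\Int N)\subset\Int N$. It follows that $\Inv(N,F')=r^{-1}S\subset\Int N$. The first assertion now follows from Theorem \ref{thm:main} applied to $F'$. If $F$ has acyclic values, then so does $F'$, by the Vietoris--Begle theorem. In this case $I_G=I_{F'}$ by \eqref{eq:rho}.
\end{proof}

A lower bound for the index can be read from the graph of $F$, without the space of trajectories. For cubical data it is a finite computation. It uses the linear relation $q_E^*a=p^*b$ on $H^*(P)$. Relations of this kind are studied in \cite{FLPW25}, and the observation that they constrain every selector goes back to \cite{HKMP16}.

\begin{prop}\label{prop:lin}
Let $F$ be usc with compact values, and suppose that every neighborhood of $\gr F$ contains the graph of a Vietoris span. Let $P$ be a weak index pair in $N$. If $A$ is an automorphism of a submodule $V\subset H^*(P)$ and $q_E^*a=p^*Aa$ for $a\in V$, then $(V,A)$ embeds in $C(N,F)$.
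\end{prop}
\begin{proof}
If $\pi_F^*a=0$, then $\pi_{F^{(n)}}^*a=0$ for some $n$, by \eqref{eq:colim}. Hence $\pi_G^*a=0$ for a selector $G$ of $F^{(n)}$, and $a=0$. So $\pi_F^*$ is injective. By \eqref{eq:onestep} it maps $(V,A)$ isomorphically onto a submodule of $H_F$ on which $t$ is bijective. Such a submodule embeds in $L(H_F,t)$.
\end{proof}

We close the section with three examples, in which $R=\Q$.

\begin{ex}\label{ex:cyl}
Let $X=\R\times S^1$, where $S^1$ is the unit circle in the complex plane, and let $N=[-1,1]\times S^1$. Put
\[
f_+(x,z):=(2x,z),\qquad f_-(x,z):=(2x,\bar z),\qquad F(x,z):=\{f_+(x,z),f_-(x,z)\}.
\]
The pair $(N,\bd N)$ is a weak index pair for $F$. The index of $f_\pm$ is $(\Q,\id)$ in degree one, $(\Q,\pm\id)$ in degree two, and zero otherwise. By Theorem \ref{thm:main}, $C(N,F)$ embeds in both, so it vanishes outside degree one. The generator $a$ of $H^1(N,\bd N)$ comes from the factor $\R$ and satisfies $q_E^*a=p^*a$. By Proposition \ref{prop:lin}, $C(N,F)$ is $(\Q,\id)$ in degree one. This is exactly the common part of the indices of $f_+$ and $f_-$.

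The map $F$ is not determined by any morphism, as it has disconnected values. Since $C(N,f_+)\not\cong C(N,f_-)$, it cannot be enlarged to an acyclic map for which $N$ is still isolating. For the same reason, no definition of the index of $F$ could give an isomorphism in Theorem \ref{thm:main}.
\end{ex}

\begin{ex}
The linear relation in Proposition \ref{prop:lin} does not itself define an index. Let $N=X=S^1\times[0,1]$. Put $F(z,u):=\{(z,0)\}$ for $u<1$, and $F(z,1):=S^1\times\{0\}$. For the weak index pair $(S^1\times[0,\frac12],\emptyset)$ the relation is the identity, and $C(N,F)=(H^*(S^1),\id)$. For the weak index pair $(X,\emptyset)$, the equation $q^*a=p^*b$ in degree one forces $a=0$, by restriction to a fiber $p^{-1}(z,1)$, and then $b=0$. So the two relations have different Leray reductions in the sense of \cite{FLPW25}.
\end{ex}

\begin{ex}\label{ex:nonlocal}
By Theorem \ref{thm:agree}, the index of a Vietoris span depends only on the part of the span over $N$. This fails for general maps. On $X=\R$ let $F(x):=\{2x\}$ for $x<1$, $F(1):=\{2,3\}$, and $F(x):=\{3x\}$ for $x>1$. Take $N=[-\frac12,\frac12]$ and $P=(N,\bd N)$.

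Two trajectories start at each point $2^{-n}$, $n\ge0$, and one starts at every other point. The components of $\pi^{-1}E$ are two half-open arcs and compact arcs $A_n$ over $[2^{-n-1},2^{-n}]$, $n\ge2$. Hence $H_F$ is concentrated in degree zero. It has the basis of characteristic functions $1_{A_n}$, and $t1_{A_n}=1_{A_{n+1}}$. So $C(N,F)=0$, although $F$ agrees on $N$ with $x\mapsto2x$.
\end{ex}

%-------------------------------------------------------------------
\section{Commutativity property}\label{sec:com}

Let $\Phi$ be a span from $X$ to $Y$ and let $\Psi$ be a span from $Y$ to $X$. In this section $F:=\Psi\Phi$ and $G:=\Phi\Psi$ denote the composite spans. If $\Phi$ and $\Psi$ are Vietoris spans, then so are $F$ and $G$, and the indices $C$ below are those of \cite{BM16}.

\begin{thm}[Commutativity property]\label{thm:com}
Let $S$ be an isolated invariant set for $F$, and put $S':=\Phi(S)\cap\Psi^{-1}(S)$.
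\begin{itemize}
\item[(i)] There is an isolated invariant set $K'\subset\Sigma_G(S')$ of the shift on $\Sigma_G$ such that $\pi(K')=S'$ and $\Con(K',\sigma)=\Con(S,F)$.
\item[(ii)] Suppose that
\begin{equation}\label{eq:match}
\Psi(S')\cap\Phi^{-1}(S')\subset S.
\end{equation}
Then $S'$ is an isolated invariant set for $G$ and $\Con(S',G)=\Con(S,F)$. In particular, $C(S',G)=C(S,F)$.
\end{itemize}
\end{thm}

We use the single valued case, which is due to Mrozek \cite[Theorem 1.12]{M94}. Here is a proof in our setting.

\begin{lm}\label{lm:com}
Let $\varphi:Z\to Z'$ and $\psi:Z'\to Z$ be continuous, and let $K$ be an isolated invariant set for $\psi\varphi$. Then $\varphi(K)$ is an isolated invariant set for $\varphi\psi$, and $\Con(\varphi(K),\varphi\psi)=\Con(K,\psi\varphi)$.
\end{lm}
\begin{proof}
The set $\varphi(K)$ is clearly invariant. Let $N$ isolate $K$, and choose a compact neighborhood $N'$ of $\varphi(K)$ with $\psi(N')\subset N$. A full orbit $(z_i)$ of $\varphi\psi$ in $N'$ is mapped by $\psi$ to a full orbit of $\psi\varphi$ in $N$. Hence $z_{i+1}=\varphi\psi(z_i)\in\varphi(K)$, and $N'$ isolates $\varphi(K)$.

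Let $h$ be the self-map of $Z\sqcup Z'$ given by $\varphi$ and $\psi$. The set $N\sqcup N'$ isolates $K\sqcup\varphi(K)$ both for $h$ and for $h^2$. Take an index neighborhood $E\subset N\sqcup N'$ for $h$, and put $D:=E\cap h^{-1}E$. This is a locally compact neighborhood of $K\sqcup\varphi(K)$. The map $h_D$ is the part of $h_E$ over the open set $D$, so it is a proper partial map.

Both $(h_D)^2$ and $(h^2)_D$ are defined exactly when $z,hz,h^2z,h^3z\in E$, so they are equal. Thus $D\cap Z$ and $D\cap Z'$ are index neighborhoods for $\psi\varphi$ and $\varphi\psi$. The two induced endomorphisms are $AB$ and $BA$, where $A$ and $B$ are the two blocks of $h_D^*$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:com}]
An element of $\Sigma_F$ is a sequence
\[
x_0\xrightarrow{\alpha_0}y_0\xrightarrow{\beta_0}x_1\xrightarrow{\alpha_1}y_1\xrightarrow{\beta_1}\cdots
\]
of edges $\alpha_i$ of $\Phi$ and $\beta_i$ of $\Psi$. An element of $\Sigma_G$ is such a sequence starting at $y_0$. Deleting the first edge defines continuous maps $\varphi:\Sigma_F\to\Sigma_G$ and $\psi:\Sigma_G\to\Sigma_F$, and $\psi\varphi$ and $\varphi\psi$ are the two shifts. By Lemmas \ref{lm:lift} and \ref{lm:com}, $K':=\varphi(\Sigma_F(S))$ is an isolated invariant set with $\Con(K',\sigma)=\Con(S,F)$.

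If all $x_i$ lie in $S$, then all $y_i$ lie in $S'$. So $K'\subset\Sigma_G(S')$. Each $y\in S'$ lies on a path $x_0\to y\to x_1$ with $x_0,x_1\in S$, and this path extends to an element of $\Sigma_F(S)$. So $\pi(K')=S'$. This proves (i), and shows that $S'$ is compact and invariant.

Assume \eqref{eq:match} and take an element of $\Sigma_G(S')$. Its points $x_i$, $i\ge1$, belong to $\Psi(S')\cap\Phi^{-1}(S')\subset S$. As $y_0\in\Phi(S)$, there is an edge $\alpha_0$ from a point of $S$ to $y_0$. Hence $\Sigma_G(S')=K'$, and (ii) follows from (i) and Lemma \ref{lm:lift}.
\end{proof}

\begin{cor}\label{cor:com}
The conclusion of Theorem \ref{thm:com}{\rm(ii)} holds in each of the following cases:
\begin{itemize}
\item[(a)] the values of $\Phi$ at distinct points are disjoint;
\item[(b)] $F(S)\cap F^{-1}(S)\subset S$, which holds if $F(S)$ lies in an isolating neighborhood of $S$;
\item[(c)] $\Psi$ is single valued.
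\end{itemize}
\end{cor}
\begin{proof}
Let $x\in\Psi(S')\cap\Phi^{-1}(S')$. In case (a), $\Phi(x)$ meets $\Phi(S)$, so $x\in S$. In case (c), $x\in\Psi(\Psi^{-1}(S))\subset S$. In case (b), $x\in F(S)\cap F^{-1}(S)\subset S$. Finally, any point of $F(S)\cap F^{-1}(S)$ lies on a full solution in $S\cup F(S)$, which gives the last claim in (b).
\end{proof}

If $\Phi$ is single valued, then $S'=\Phi(S)$, and cases (a) and (b) give Theorems 7.1 and 7.5 of \cite{B17}. Those theorems allow partial factors. But maps determined by morphisms have nonempty values, so the identities $F=\Psi\Phi$ and $G=\Phi\Psi$ force both factors to be defined everywhere.

Examples 7.2 and 7.3 of \cite{B17} show that \eqref{eq:match} cannot be dropped. Part (i) of the theorem explains them. The index of $S$ is always carried by $K'$, but when \eqref{eq:match} fails, $G$ has further trajectories in $S'$ which do not come from $S$.

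%-------------------------------------------------------------------
\end{document}
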